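\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Gaussian multi-mode channels with zero capacity]{Quantum Gaussian multi-mode channels\\ with zero capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find an open set of Gaussian channels which have zero quantum capacity although they are neither antidegradable nor PPT. We also prove that a Gaussian channel with a pure-loss mode has zero quantum capacity if and only if it is antidegradable. Hence every Gaussian channel that is not antidegradable has positive capacity when used together with a pure-loss channel, however small the (non-zero) transmissivity of the latter.
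\end{abstract}

\maketitle

\section{Introduction}

Gaussian channels describe light travelling through a noisy linear medium. Frank and Lieb \cite{FrLi} computed their $\mathcal S^p\to\mathcal S^p$ norms in the gauge-covariant case, as a step towards the Gaussian optimizer and additivity conjectures. Behind these conjectures lies the question of how much information such a channel can carry. For classical information much of this has now been settled; see \cite{GaAd1,GaAd2,BeMe}. For quantum information an even more basic question is open when there are several modes: which Gaussian channels carry none at all?

There are two standard reasons for the quantum capacity $Q$ to vanish. The channel may be \emph{antidegradable}, which means that its output can be produced from what it leaks to the environment. Or it may be \emph{PPT}, which means that it remains completely positive when followed by a transposition \cite{HoWe}. For one mode the problem was solved very recently. After the advance in \cite{MeCa}, it was shown that a one-mode Gaussian channel has $Q=0$ only if it is antidegradable; see \cite{OneMode} and the references there. For several modes this is false, since a PPT channel need not be antidegradable. Moreover, Smith, Smolin and Yard \cite{SmSmYa} found a two-mode PPT channel which has $Q>0$ when used together with a $50\%$ attenuator. To our knowledge, all Gaussian channels known to have $Q=0$ are antidegradable or PPT. In finite dimensions, whether there are other reasons for $Q=0$ was asked in \cite{SmSm}, and examples have now been given in \cite{ZhWa1,GenPPT}.

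Our \emph{first main result} (Theorem \ref{zero}) is a third reason for a Gaussian channel to have zero capacity. It is a matrix inequality in the parameters of the channel, it depends on a number $\theta\in[0,1)$, and for $\theta=0$ it is the PPT condition. It bounds the fidelity of every code, uniformly in the number of channel uses. It holds on an open set of three-mode channels which are neither antidegradable nor PPT (Corollary \ref{open}). So the one-mode theorem does not extend to several modes, even if the PPT channels are added to it.

Our \emph{second main result} (Theorem \ref{positive}) decides exactly when $Q=0$ for channels, with any number of modes, in which one mode suffers loss but no other noise: this happens if and only if the channel is antidegradable. As a consequence, the effect found in \cite{SmSmYa} occurs for every Gaussian channel of zero capacity that is not antidegradable, and with every pure-loss attenuator of transmissivity in $(0,1/2]$ (Corollary \ref{activation}). Another consequence is that every two-mode pure-loss channel of positive transmissivity is a limit of Gaussian channels with $Q>0$ (Corollary \ref{fiber}). We do not obtain a classification of all Gaussian channels with $Q=0$; see Remark \ref{gap}.

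Like the bound in \cite{FrLi}, the first result comes from interpolation. The expectations of $A^*A$ and $AA^*$, before and after the channel, are values of a single function of a Hermitian matrix. This function is log-convex in two different ways, one for each operator ordering, and we play one against the other. The closest earlier work is the finite-dimensional relaxation of the PPT condition in \cite{GenPPT}; we have not determined how the two conditions are related. The second result rests on a comparison theorem for Gaussian channels (Lemma \ref{comparison}) and on the use of an erasure channel due to Smith and Yard \cite{SmYa}. Erasure channels with arbitrary erasure probability $<1$ are used to activate the private capacity in \cite{ZhWa2}. Neither proof uses the one-mode theorem.

\section{Two abstract criteria}

In this section all Hilbert spaces are separable. A channel $\mathcal N$ is a completely positive, trace preserving map between trace classes, $\mathcal N^*$ is its dual and $\mathcal N^c$ is a complementary channel. A \emph{code} of dimension $d$ for $\mathcal N$ is a pair of channels $\mathcal E,\mathcal D$ such that $\Lambda=\mathcal D\circ\mathcal N\circ\mathcal E$ acts on $d\times d$ matrices. Its entanglement fidelity is
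$$
F = d^{-2}\sum_{j,k=1}^d \langle k|\Lambda(|k\rangle\langle j|)|j\rangle \,.
$$
The capacity $Q(\mathcal N)$ is the supremum of the rates $M^{-1}\ln d$ of codes for $\mathcal N^{\otimes M}$ with $F\to1$ as $M\to\infty$.

\begin{proposition}\label{abszero}
Let $0\leq t<1$ and assume that for all states $\rho$ and bounded operators $A$,
\begin{equation}\label{eq:schwarz}
\tr\rho\,\mathcal N^*(A)^*\mathcal N^*(A) \leq \left(\tr\rho\,\mathcal N^*(A^*A)\right)^t \left(\tr\rho\,\mathcal N^*(AA^*)\right)^{1-t}.
\end{equation}
Then every code of dimension $d$ for $\mathcal N$ has $F\leq d^{-(1-t)/2}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:schwarz} to $\mathcal E(\rho)$ and $\mathcal D^*(A)$. The Kadison--Schwarz inequality for $\mathcal E^*$ on the left, and for $\mathcal D^*$ on the right, shows that $\Lambda$ satisfies \eqref{eq:schwarz} too. With $\rho=|k\rangle\langle k|$ and $A=|j\rangle\langle k|$ this gives
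$$
\left|\langle k|\Lambda(|k\rangle\langle j|)|j\rangle\right|^2 = \left|\langle j|\Lambda^*(A)|k\rangle\right|^2 \leq T_{jk}^{1-t},
\qquad T_{jk}=\langle j|\Lambda(|k\rangle\langle k|)|j\rangle \,.
$$
The average of the $d^2$ numbers $T_{jk}$ is $1/d$, so the claim follows from Jensen's inequality.
\end{proof}

For the second criterion, $D(\cdot\|\cdot)$ is the relative entropy and $\mathcal L_\eta$ is the one-mode pure-loss channel, which transmits each photon with probability $\eta$.

\begin{proposition}\label{abspos}
Assume that there are states $\rho_0,\rho_1$ on the input of $\mathcal N$ and an auxiliary system $R$ such that
\begin{equation}\label{eq:advantage}
D\big((\mathcal N\otimes\id)\rho_1\,\big\|\,(\mathcal N\otimes\id)\rho_0\big) > D\big((\mathcal N^c\otimes\id)\rho_1\,\big\|\,(\mathcal N^c\otimes\id)\rho_0\big) \,.
\end{equation}
Then $Q(\mathcal N\otimes\mathcal L_\eta)>0$ for every $0<\eta\leq1$.
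\end{proposition}

We use two coding theorems in finite dimensions. The first is that a channel with positive coherent information has $Q>0$ \cite{De}. The second is a special case of the wiretap theorem \cite{De,CaWiYe}. Let $(\beta_u)$ and $(\gamma_u)$ be two families of states, indexed by a finite alphabet. Suppose that for some distribution of $u$ the Holevo quantity of the first family exceeds that of the second. Then for every $\epsilon>0$ there are two probability distributions on words of some length $k$ with the following properties. The two mixtures of the states $\beta_{u_1}\otimes\cdots\otimes\beta_{u_k}$ can be distinguished with error probability at most $\epsilon$, while the two mixtures of the states $\gamma_{u_1}\otimes\cdots\otimes\gamma_{u_k}$ differ by at most $\epsilon$ in trace norm.

\begin{proof}
\emph{Step 1.} Let $B$ and $E$ be the outputs of $\mathcal N$ and $\mathcal N^c$, and write $\beta_u$ and $\gamma_u$ for the states on $BR$ and $ER$ in \eqref{eq:advantage}. Let $U$ be a bit which equals $1$ with probability $\delta$. The Holevo quantities satisfy
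$$
I(U;BR)\geq\delta\, D\big(\beta_1\,\|\,(1-\delta)\beta_0+\delta\beta_1\big)\,,\qquad I(U;ER)\leq\delta\, D(\gamma_1\|\gamma_0)\,.
$$
Since $D$ is lower semicontinuous, we can fix $\delta>0$ with $I(U;BR)>I(U;ER)$.

The Holevo quantity of two states is continuous in trace norm, independently of the dimension \cite{Wi}. We may therefore truncate $\rho_0,\rho_1$ to finite-dimensional subspaces of the input and of $R$. We may also follow $\mathcal N$ by the channel with Stinespring isometry
$$
v\mapsto \Pi v\otimes e + e'\otimes(1-\Pi)v \,,
$$
where $\Pi$ is a finite rank projection and $e,e'$ are unit vectors orthogonal to $B$. As $\Pi\to1$, the new states of the receiver and of the enlarged environment converge in trace norm to $\beta_u$ and $\gamma_u\otimes|e\rangle\langle e|$. Thus we may assume that all systems are finite-dimensional and $I(U;BR)>I(U;ER)$.

\emph{Step 2.} Fix $\ell\in\mathbb N$ and $\epsilon>0$. The wiretap theorem gives two states $\omega_0,\omega_1$ on $k$ copies of the input and of $R$. They can be distinguished from $B^kR^k$ with error at most $\epsilon$, and they are $\epsilon$-close on $E^kR^k$. Let $\Omega_0,\Omega_1$ be purifications of $\omega_0^{\otimes\ell},\omega_1^{\otimes\ell}$ on a common finite-dimensional purifying system $S$.

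A single photon in $d$ modes is a $d$-dimensional system, and $\mathcal L_\eta^{\otimes d}$ acts on it as an erasure channel. The system reaches the receiver with probability $\eta$ and the environment otherwise, and both know which happened. Note that $\eta$ does not depend on $d$. We send the $k\ell$ inputs through $\mathcal N$. We send each of the $\ell$ blocks $R^k$, and also $S$, through an erasure channel of its own.

Let $U'$ be a uniform bit which selects $\Omega_{U'}$, and let $B'$ and $E'$ be all the systems of the receiver and of the environment. Since $\Omega_0$ and $\Omega_1$ are pure, the coherent information of their uniform mixture is
$$
H(U'|E')-H(U'|B')\,.
$$
The receiver can decode as soon as one block $R^k$ arrives, so the error probability is at most $(1-\eta)^\ell+\epsilon$. By Fano's inequality $H(U'|B')$ is small if this number is small. With probability $\eta$ the system $S$ arrives. The environment then holds only a part of $(E^kR^k)^\ell$, on which $\Omega_0$ and $\Omega_1$ are $\ell\epsilon$-close. Hence $H(U'|E')\geq\eta\ln2-o(1)$ as $\ell\epsilon\to0$. Choosing first $\ell$ large and then $\epsilon$ small, we obtain positive coherent information from finitely many uses of $\mathcal N$ and $\mathcal L_\eta$.
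\end{proof}

\section{Application to Gaussian multi-mode channels}

For a system of $n$ modes let $\Delta$ be the standard symplectic matrix on $\R^{2n}$, and let $W(z)$, $z\in\R^{2n}$, be the Weyl operators, so that
$$
W(z)W(z')=e^{-\frac i2 z^T\Delta z'}\,W(z+z')\,.
$$
The vacuum has covariance matrix $1/2$. A \emph{Gaussian channel} $\Phi$ from $m$ to $n$ modes is given, up to a displacement which we ignore, by
$$
\Phi^*(W(z)) = e^{-\frac12 z^T\mu z}\,W(Kz)\,,\qquad z\in\R^{2n},
$$
with a real $2m\times2n$ matrix $K$ and a real symmetric $2n\times 2n$ matrix $\mu$. We do not assume gauge covariance. We use the Hermitian $2n\times2n$ matrices
$$
\sigma=\tfrac i2K^T\Delta K\,,\qquad \tau=\tfrac i2\Delta\,,\qquad N=\mu+\tau-\sigma\,.
$$
A bar denotes entrywise complex conjugation, so $\overline\sigma=-\sigma$ and $\overline\tau=-\tau$. Complete positivity of $\Phi$ is equivalent to $N\geq0$, and $\Phi$ is PPT if and only if $\mu+\tau+\sigma\geq0$. Moreover, $\Phi$ has a Gaussian Stinespring dilation, and hence a Gaussian complementary channel. For these facts see \cite[Ch.~12]{Ho} and \cite{HoWe}.

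For positive definite matrices $X,Y$ and $0\leq\theta<1$, let
$$
X\,\#_\theta\,Y=X^{1/2}\big(X^{-1/2}YX^{-1/2}\big)^\theta X^{1/2}
$$
be the weighted geometric mean \cite{KuAn}. It is monotone in both arguments. For semidefinite matrices it is defined as the limit of $(X+\epsilon)\,\#_\theta\,(Y+\epsilon)$ as $\epsilon\downarrow0$.

\begin{theorem}\label{zero}
Let $\Phi$ be a Gaussian channel and $0\leq\theta<1$. Assume that there is a Hermitian matrix $P$ with
\begin{equation}\label{eq:cond}
P\geq\pm\sigma \qquad\text{and}\qquad P-\sigma\leq N\,\#_\theta\,\big(\overline P-\sigma\big)\,.
\end{equation}
Then for every $M$, every code of dimension $d$ for $\Phi^{\otimes M}$ has
$$
F\leq d^{-1/(2+2\theta)}\,.
$$
In particular, $Q(\Phi)=0$.
\end{theorem}

For $\theta=0$, \eqref{eq:cond} reads $\pm\sigma\leq P\leq\mu+\tau$, which has a solution precisely when $\Phi$ is PPT. For each fixed $\theta$ the condition is preserved under tensor products, because all the matrices involved become direct sums.

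We say that $\Phi$ \emph{has a pure-loss mode} if there is a $w\in\C^{2n}$ with
\begin{equation}\label{eq:lossmode}
Nw=0\qquad\text{and}\qquad\langle w,\sigma w\rangle<0\,.
\end{equation}
For $\mathcal L_\eta$ we have $K=\sqrt\eta$ and $\mu=(1-\eta)/2$, and \eqref{eq:lossmode} holds with $w=(1,i)^T$ whenever $\eta>0$. The channel $\Phi$ is not required to factorize.

\begin{theorem}\label{positive}
Let $\Phi$ be a Gaussian channel with a pure-loss mode. Then $Q(\Phi)=0$ if and only if $\Phi$ is antidegradable.
\end{theorem}

We postpone the proofs and first draw three consequences.

\begin{corollary}\label{activation}
Let $\Phi$ be any Gaussian channel and $0<\eta\leq1/2$. Then $Q(\Phi\otimes\mathcal L_\eta)>0$ if and only if $\Phi$ is not antidegradable.
\end{corollary}

Indeed, $\Phi\otimes\mathcal L_\eta$ has a pure-loss mode. Since $\mathcal L_\eta$ is antidegradable, the product is antidegradable exactly when $\Phi$ is.

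For the other two consequences we need a test for antidegradability. We show below that every antidegradable Gaussian channel satisfies
\begin{equation}\label{eq:adtest}
2\tr\mu\geq\|\tau\|_{\mathcal S^1}+\|\tau-2\sigma\|_{\mathcal S^1}\,.
\end{equation}
We also need a family of two-mode channels. On $\R^4$ write
$$
\Delta=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
J=\begin{pmatrix}j&0\\0&-j\end{pmatrix}
$$
in $2\times2$ blocks, where $j$ is the standard symplectic matrix on $\R^2$. Then $Z=i\Delta$ and $X=iJ$ are Hermitian, they anticommute, and $Z^2=X^2=1$. So $\alpha Z+\beta X$ has the eigenvalues $\pm\sqrt{\alpha^2+\beta^2}$, each twice. Let $\Phi_{a,b,y}$ be a two-mode channel with $K^T\Delta K=a\Delta+bJ$ and $\mu=y$. One can take $K=(a^2+b^2)^{1/4}e^{\varphi\Delta J}$ with a suitable real $\varphi$. Then
$$
\sigma=\tfrac12(aZ+bX)\,,\qquad N=y+\tfrac12\big((1-a)Z-bX\big)\,.
$$
This is a channel if $2y\geq\sqrt{(1-a)^2+b^2}$, and \eqref{eq:adtest} becomes
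\begin{equation}\label{eq:adfamily}
4y\geq1+\sqrt{(1-2a)^2+4b^2}\,.
\end{equation}

\begin{corollary}\label{open}
There is a non-empty open set of parameters $(K,\mu)$ of three-mode Gaussian channels which have $Q=0$ and are neither antidegradable nor PPT. It contains the tensor product of $\Phi_{0,1,4/5}$ and the one-mode additive noise channel with $K=1$ and $\mu=0.99$.
\end{corollary}

\begin{proof}
We verify \eqref{eq:cond} for both factors with $\theta=1/50$ and with strict inequalities.

For the first factor, $\sigma=X/2$ and $N=0.8+(Z-X)/2>0$. Let $P=\sigma+0.94\,N$. Then
$$
\overline P-\sigma-0.05\,N = 0.712-0.495\,Z-0.505\,X>0\,,
$$
because $0.495^2+0.505^2<0.712^2$. In particular $\overline P>\sigma$, that is, $P>-\sigma$. Since $0.05^{1/50}>0.941$, monotonicity of the mean gives
$$
N\,\#_\theta\,(\overline P-\sigma)\geq0.05^\theta N>0.94\,N=P-\sigma>0\,.
$$

For the second factor, $N=0.99$ and $\sigma=\tau$ has the eigenvalues $\pm1/2$. Let $P$ be equal to $1/2+u$ and $1/2+v$ on the positive and negative eigenspace of $\sigma$, respectively, with $u=0.85$ and $v=0.001$. Then $P>\pm\sigma$. Conjugation exchanges the two eigenspaces, so the second condition in \eqref{eq:cond} holds strictly if
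$$
u<0.99^{1-\theta}v^\theta\qquad\text{and}\qquad1+v<0.99^{1-\theta}(1+u)^\theta\,.
$$
Both inequalities are true, since $0.99^{1-\theta}>0.99$, $v^\theta>0.87$ and $(1+u)^\theta>1.012$.

By continuity, $N>0$ and \eqref{eq:cond} remain true for all nearby $(K,\mu)$. These channels have $Q=0$ by Theorem \ref{zero}. They are not PPT, since on the third mode of the product channel $\mu+\tau+\sigma$ has the eigenvalue $-0.01$. Finally, discarding the third output mode preserves antidegradability. For the product channel the result violates \eqref{eq:adtest}, because $16/5<1+\sqrt5$, and this persists under small perturbations.
\end{proof}

Each of these channels has positive capacity together with any $\mathcal L_\eta$, $\eta>0$. On the other hand, the example shows that in Corollary \ref{activation} one cannot replace $\mathcal L_\eta$ by an arbitrary Gaussian channel that is not PPT.

\begin{corollary}\label{fiber}
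Let $0<a<1$, $0<b^2<a(1-a)$ and $2y=\sqrt{(1-a)^2+b^2}$. Then $Q(\Phi_{a,b,y})>0$.
\end{corollary}

For $b=0$ and $K=\sqrt a$ this channel is $\mathcal L_a\otimes\mathcal L_a$, which has $Q=0$ if $a\leq1/2$. Thus an arbitrarily small Gaussian perturbation gives positive capacity, whatever the value of $a>0$.

\begin{proof}
A unit vector $w$ in the kernel of $N$ is an eigenvector of $(1-a)Z-bX$ with eigenvalue $-2y$. By anticommutation, $\langle w,Zw\rangle=-(1-a)/(2y)$ and $\langle w,Xw\rangle=b/(2y)$. So $\langle w,\sigma w\rangle=(b^2-a(1-a))/(4y)<0$, and there is a pure-loss mode. Moreover, $4y$ is the length of the sum of the vectors $(1,0)$ and $(1-2a,2b)$. They are not parallel, so \eqref{eq:adfamily} fails, and Theorem \ref{positive} applies.
\end{proof}

We turn to the proofs of the two theorems.

\begin{proof}[Proof of Theorem \ref{zero}]
Since \eqref{eq:cond} passes to tensor powers, by Proposition \ref{abszero} it is enough to prove \eqref{eq:schwarz} for $\Phi$ with $t=\theta/(1+\theta)$.

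\emph{Step 1.} Let $\rho$ be a state and let $A=\sum_ja_jW(z_j)$ be a finite sum. Put $b_j=a_je^{-z_j^T\mu z_j/2}$ and $B_j=b_jW(Kz_j)$, so that $\Phi^*(A)=\sum_jB_j$. For a Hermitian matrix $H$ define
$$
f(H)=\sum_{j,l}\overline{b_j}\,b_l\,e^{z_j^THz_l}\,\tr\rho\,W\big(K(z_l-z_j)\big)\,.
$$
The Weyl relations and the definition of $\Phi$ give
\begin{equation}\label{eq:values}
\begin{gathered}
f(\sigma)=\tr\rho\,\Phi^*(A)^*\Phi^*(A)\,,\\
f(\mu+\tau)=\tr\rho\,\Phi^*(A^*A)\,,\qquad f(\mu-\tau)=\tr\rho\,\Phi^*(AA^*)\,.
\end{gathered}
\end{equation}
They also give
$$
f(\sigma+Y)=\sum_{j,l}e^{z_j^TYz_l}\tr\rho B_j^*B_l\,,\qquad
f(-\sigma+Y)=\sum_{j,l}e^{z_j^TYz_l}\tr\rho B_lB_j^*\,.
$$
Expanding the exponential, we obtain
$$
f(\pm\sigma+Y)=\sum_{k=0}^\infty\frac1{k!}\big\langle\xi_k^\pm,(Y^{\otimes k}\otimes1)\,\xi_k^\pm\big\rangle\,,
$$
with the vectors
$$
\xi_k^+=\sum_jz_j^{\otimes k}\otimes B_j\rho^{1/2}\,,\qquad\xi_k^-=\sum_jz_j^{\otimes k}\otimes\rho^{1/2}B_j
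$$
in $(\C^{2n})^{\otimes k}\otimes\mathcal S^2$. So for either sign, $Y\mapsto f(\pm\sigma+Y)$ is non-negative and increasing on $\{Y\geq0\}$. Furthermore,
\begin{equation}\label{eq:logconvex}
f(\pm\sigma+Y\,\#_\theta\,Y')\leq f(\pm\sigma+Y)^{1-\theta}\,f(\pm\sigma+Y')^\theta\,,\qquad Y,Y'\geq0\,.
\end{equation}
To see this we may assume $Y,Y'>0$. Write $Y=T^*T$ and $Y'=T^*\Gamma T$ with $\Gamma$ diagonal. Then $Y\,\#_\theta\,Y'=T^*\Gamma^\theta T$. After expanding $(T^{\otimes k}\otimes1)\xi_k^\pm$ in the standard basis of $(\C^{2n})^{\otimes k}$, \eqref{eq:logconvex} is H\"older's inequality for sums.

\emph{Step 2.} The second condition in \eqref{eq:cond} and its complex conjugate are
$$
P-\sigma\leq N\,\#_\theta\,(\overline P-\sigma)\,,\qquad\overline P+\sigma\leq\overline N\,\#_\theta\,(P+\sigma)\,.
$$
By the first condition, all four matrices $P\pm\sigma$ and $\overline P\pm\sigma$ are non-negative. We apply monotonicity and \eqref{eq:logconvex}, with the upper sign to the first inequality and with the lower sign to the second. Since $\sigma+N=\mu+\tau$ and $-\sigma+\overline N=\mu-\tau$, the result is
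$$
f(P)\leq f(\mu+\tau)^{1-\theta}f(\overline P)^\theta\,,\qquad f(\overline P)\leq f(\mu-\tau)^{1-\theta}f(P)^\theta\,.
$$
These numbers are finite and $\theta<1$, so we can insert the first inequality into the second and solve for $f(\overline P)$. Using also $\overline P\geq\sigma$, we find
$$
f(\sigma)\leq f(\overline P)\leq f(\mu+\tau)^{\theta/(1+\theta)}\,f(\mu-\tau)^{1/(1+\theta)}\,.
$$
By \eqref{eq:values}, this is \eqref{eq:schwarz} for $A$.

\emph{Step 3.} The finite sums of Weyl operators form an irreducible $*$-algebra. By Kaplansky's density theorem, any bounded $A$ is a $*$-strong limit of a bounded net $A_\alpha$ of such sums. The right side of \eqref{eq:schwarz} converges along this net. So does the left side, because
$$
\tr\rho\,\Phi^*(A-A_\alpha)^*\Phi^*(A-A_\alpha)\leq\tr\Phi(\rho)(A-A_\alpha)^*(A-A_\alpha)\to0\,.
$$
This proves \eqref{eq:schwarz} in general.
\end{proof}

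Theorem \ref{positive} depends on the following alternative. It shows in particular that comparing relative entropies in the presence of an arbitrary reference system can prove $Q=0$ for a Gaussian channel only if the channel is antidegradable.

\begin{lemma}\label{comparison}
Let $\Phi_1,\Phi_2$ be Gaussian channels with the same input. Then either $\Phi_1=\Psi\circ\Phi_2$ for a Gaussian channel $\Psi$, or there are Gaussian states $\rho_0,\rho_1$ on the input and finitely many further modes such that
$$
D\big((\Phi_1\otimes\id)\rho_1\,\big\|\,(\Phi_1\otimes\id)\rho_0\big)>D\big((\Phi_2\otimes\id)\rho_1\,\big\|\,(\Phi_2\otimes\id)\rho_0\big)\,.
$$
\end{lemma}

The first step of the proof is in the spirit of exact interpolation for pairs of Hilbert spaces; compare \cite{Am}.

\begin{proof}
Let $K_r,\mu_r$ be the parameters of $\Phi_r$, $r=1,2$. For $-1\leq x\leq1$ put
$$
G_r(x)=K_r^TK_r+\mu_r+\tfrac{ix}2\Delta\,.
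$$
By complete positivity,
\begin{equation}\label{eq:glower}
G_r(x)\geq K_r^T\big(1+\tfrac{ix}2\Delta\big)K_r\geq\tfrac12K_r^TK_r\,.
\end{equation}
Since $G_r(\pm1)\geq0$ and $\Delta$ is invertible, $G_r(x)>0$ for $|x|<1$. For such $x$ define
$$
F_r(x)=K_rG_r(x)^{-1}K_r^T\,.
$$
Then $0\leq F_r(x)\leq2$ and $F_r(-x)=\overline{F_r(x)}$. We distinguish two cases.

\emph{Case 1: $F_1(x)\leq F_2(x)$ for all $|x|<1$.} For each such $x$ there is a contraction $C_x$ with $K_1G_1(x)^{-1/2}=K_2G_2(x)^{-1/2}C_x$. So $L_x=G_2(x)^{-1/2}C_xG_1(x)^{1/2}$ satisfies
\begin{equation}\label{eq:lx}
K_2L_x=K_1\,,\qquad L_x^*G_2(x)L_x\leq G_1(x)\,.
\end{equation}
We claim that a single matrix works for all $x$. Let $\mathcal C$ be the set of pairs $(S_+,S_-)$ of Hermitian matrices such that
$$
S_\pm\geq L^*G_2(\pm1)L-G_1(\pm1)
$$
for some complex $L$ with $K_2L=K_1$. This set is non-empty and convex. It is closed, because $G_2(1)+G_2(-1)>0$ gives a bound on $L$. Suppose that $(0,0)\notin\mathcal C$. Then there are Hermitian matrices $T_\pm$ with
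\begin{equation}\label{eq:separate}
\inf_{\mathcal C}\,(\tr T_+S_++\tr T_-S_-)>0\,.
\end{equation}
Necessarily $T_\pm\geq0$. Since $\tr S_\pm$ is bounded below on $\mathcal C$, we may add a small multiple of the identity and assume $T_\pm>0$. Diagonalizing the two forms simultaneously, we write
$$
T_\pm=\sum_k\frac{1\pm x_k}2\,w_kw_k^*
$$
with a basis $(w_k)$ and numbers $|x_k|<1$. Define $L$ by $Lw_k=L_{x_k}w_k$. Then $K_2L=K_1$, and by \eqref{eq:lx},
$$
\sum_\pm\tr T_\pm\big(L^*G_2(\pm1)L-G_1(\pm1)\big)=\sum_k\big\langle w_k,\big(L_{x_k}^*G_2(x_k)L_{x_k}-G_1(x_k)\big)w_k\big\rangle\leq0\,.
$$
This contradicts \eqref{eq:separate}.

Hence there is an $L$ with $K_2L=K_1$ and $L^*G_2(\pm1)L\leq G_1(\pm1)$. Conjugation exchanges the two inequalities, so $\overline L$ has the same properties, and by convexity so does $\re L$. Taking $L$ real and cancelling the terms $K_1^TK_1$, we get
$$
\mu_1-L^T\mu_2L\geq\pm\tfrac i2\big(\Delta-L^T\Delta L\big)\,.
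$$
Therefore $L$ and $\mu_1-L^T\mu_2L$ are the parameters of a Gaussian channel $\Psi$, and $\Phi_1=\Psi\circ\Phi_2$.

\emph{Case 2: $\langle h_0,(F_1(x_0)-F_2(x_0))h_0\rangle>0$ for some $|x_0|<1$ and $h_0\in\C^{2m}$.} By continuity we may assume $x_0\neq0$. Let $h(x)=\chi(x)h_0+\chi(-x)\overline{h_0}$, where $\chi\geq0$ is a narrow continuous bump at $x_0$. Then $h(-x)=\overline{h(x)}$ and
\begin{equation}\label{eq:filter}
\int_{-1}^1\big\langle h(x),(F_1(x)-F_2(x))h(x)\big\rangle\,dx>0\,.
\end{equation}
The closed linear span in $C[-1,1]$ of the functions $(\nu^2-x^2/4)^{-1}$, $\nu>1/2$, contains all even powers of $x$, as one sees by expanding at $\nu=\infty$. The $F_r$ are bounded, so by the Weierstrass theorem \eqref{eq:filter} also holds for some finite sum
$$
h(x)=\sum_{k=1}^\ell\frac{c_k+ixc_k'}{\nu_k^2-x^2/4}\,,\qquad c_k,c_k'\in\R^{2m},\quad\nu_k>1/2\,.
$$
For one mode, $(\nu+\frac{ix}2\Delta)^{-1}=(\nu-\frac{ix}2\Delta)/(\nu^2-x^2/4)$, and the vectors $(1,0)^T$ and $\Delta(1,0)^T$ span $\R^2$. Consequently, if $V_R=\bigoplus_k\nu_k$ is the covariance matrix of $\ell$ thermal modes and $G_R(x)=V_R+\frac{ix}2\Delta$, there are a real matrix $C$ and a real vector $e$ with
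$$
h(x)=CG_R(x)^{-1}e\,.
$$
Let $\rho_0$ and $\rho_1$ be the Gaussian states with means $0$ and $(0,e/\epsilon)$ and with the common covariance matrix
$$
\begin{pmatrix}1&\epsilon C\\ \epsilon C^T&V_R\end{pmatrix}.
$$
This matrix satisfies the uncertainty relation for small $\epsilon>0$.

Two Gaussian states with the same covariance matrix $V$, whose means differ by $v$, have relative entropy
$$
\frac14\int_{-1}^1\big\langle v,\big(V+\tfrac{ix}2\Delta\big)^{-1}v\big\rangle\,dx\,.
$$
Indeed, by Williamson's theorem it suffices to check this for one mode with $V=\nu$, where both quantities equal $\frac12|v|^2\ln\frac{\nu+1/2}{\nu-1/2}$. We apply this formula to the outputs of $\Phi_r\otimes\id$. By the Schur complement formula, the integrand is
$$
\epsilon^{-2}\langle e,G_R^{-1}e\rangle+\Big\langle K_r^Th,\big(G_r-\epsilon^2K_r^TCG_R^{-1}C^TK_r\big)^{-1}K_r^Th\Big\rangle\,.
$$
The first term is bounded on $[-1,1]$ for fixed $\epsilon$, and it does not depend on $r$. By \eqref{eq:glower}, the matrix being inverted in the second term lies between $(1-c\epsilon^2)G_r$ and $G_r$, with $c$ independent of $x$. So the second term converges uniformly to $\langle h,F_rh\rangle$ as $\epsilon\to0$. By \eqref{eq:filter}, the asserted inequality holds for small $\epsilon$.
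\end{proof}

\begin{proof}[Proof of \eqref{eq:adtest}]
Let $\Phi$ be antidegradable. By monotonicity of the relative entropy, the second alternative in Lemma \ref{comparison} is excluded for $\Phi_1=\Phi$ and $\Phi_2=\Phi^c$. So $\Phi=\Psi\circ\Phi^c$ with $\Psi$ Gaussian. (This fact is known; see \cite{LaKh}.) Applying $\Psi$ to the environment in the Gaussian dilation, we obtain a Gaussian channel with two outputs, both of whose marginals are $\Phi$. Its complete positivity means that, for some real matrix $C$,
$$
\begin{pmatrix}\mu+\tau-\sigma&C-\sigma\\ C^T-\sigma&\mu+\tau-\sigma\end{pmatrix}\geq0\,.
$$
Testing with vectors $(w,-w)$ and $(w,w)$ and conjugating, we find with $C'=(C+C^T)/2$ that
$$
\mu-C'\geq\pm\tau\,,\qquad\mu+C'\geq\pm(\tau-2\sigma)\,.
$$
Since $Y\geq\pm H$ implies $\tr Y\geq\|H\|_{\mathcal S^1}$, we obtain \eqref{eq:adtest} by adding the traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
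Antidegradable channels have $Q=0$ by the no-cloning argument. Assume now that $\Phi$ is not antidegradable. Lemma \ref{comparison}, applied to $\Phi$ and $\Phi^c$, gives \eqref{eq:advantage}. By Proposition \ref{abspos}, $Q(\Phi\otimes\mathcal L_\eta)>0$ for all $\eta>0$. It remains to show that one use of $\Phi$ can simulate some $\mathcal L_\eta$ with $\eta>0$.

Let $w=z_1+iz_2$ be as in \eqref{eq:lossmode}, with $z_1,z_2$ real. Then
$$
\langle w,\sigma w\rangle=-(Kz_1)^T\Delta Kz_2\,,\qquad\langle w,\tau w\rangle=-z_1^T\Delta z_2\,.
$$
From $Nw=0$ and $\mu\geq0$ we get $\langle w,\tau w\rangle\leq\langle w,\sigma w\rangle<0$. After scaling $w$ we may assume that $z_1^T\Delta z_2=1$, and then $\eta=(Kz_1)^T\Delta Kz_2$ lies in $(0,1]$. Thus $z_1,z_2$ define one mode of the output, and $\eta^{-1/2}Kz_1,\eta^{-1/2}Kz_2$ define one mode of the input.

Restricted to these two modes, $\Phi$ is the one-mode channel with parameters $\sqrt\eta$ and $\mu_0=(z_j^T\mu z_k)_{j,k=1,2}$. The equation $Nw=0$ implies that $\mu_0+\frac i2(1-\eta)\Delta$ annihilates $(1,i)^T$. Since $\mu_0$ is real, this means $\mu_0=(1-\eta)/2$, so the restricted channel is $\mathcal L_\eta$. Therefore $2Q(\Phi)\geq Q(\Phi\otimes\mathcal L_\eta)>0$.
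\end{proof}

\begin{remark}\label{gap}
Theorems \ref{zero} and \ref{positive} do not cover all Gaussian channels, and we do not claim that \eqref{eq:cond} and antidegradability are the only reasons for $Q=0$. For instance, we do not know whether $Q(\Phi_{a,b,y})>0$ when $2y=\sqrt{(1-a)^2+b^2}$, $0<a\leq1/2$ and $b^2\geq a(1-a)$. These channels are neither antidegradable nor PPT, and they have no pure-loss mode.
\end{remark}

\end{document}
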